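\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\bf The R\'enyi-Ulam Pathological Liar Game\\ in Three Batches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the R\'enyi-Ulam pathological liar game, Paul asks $q$ Yes-No
questions about the set $[n]:=\{1,\ldots,n\}$, and wins if some
element is contradicted by at most $k$ of Carole's answers.  Ellis,
Ponomarenko and Yan showed that for fixed $k$, the least $n$ for which
Paul can win exceeds the sphere bound $2^q/\binom{q}{\leq k}$ by at
most a constant.  Their argument rests on Spencer's analysis of the
original liar game.  We give a short self-contained proof, in which
Paul holds a few elements in reserve, packs the others greedily, and
fills the holes from the reserve.  The proof gives the explicit
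constant $2^k$, uses only three batches of questions, and yields
Spencer's bound for the original game as well.
\end{abstract}

\section{Introduction}

The {\em R\'enyi-Ulam pathological liar game}, introduced by Ellis and
Yan \cite{EY04}, is played by Paul and Carole for $q$ rounds on the
set $[n]:=\{1,\ldots,n\}$.  A round consists of a {\em question}
$A\subseteq[n]$ from Paul and an answer from Carole.  The answer
``Yes'' gives one {\em lie} to every element outside $A$, and the
answer ``No'' gives one lie to every element of $A$.  All elements
start without lies, and an element {\em survives} as long as it has at
most $k$ of them.  Paul's aim is to finish with at least one survivor.
The {\em original liar game} of R\'enyi \cite{R61} and Ulam
\cite{U76}, surveyed in \cite{P02}, has the same moves, but there his
aim is to finish with at most one.

Ellis, Ponomarenko and Yan \cite{EPY05} determined, up to an additive
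constant depending on $k$, how many elements Paul needs in the
pathological game.  Their proof, the only one we know, reduces the
problem to the Main Theorem of Spencer \cite{S92}.  That theorem lets
Paul split a weight function exactly in half in every round, and its
proof has to control the accumulated rounding errors down to the end
of the game.  We give a direct construction instead.  It involves no
round-by-round analysis, and needs only a double count and the greedy
choice of a code.

The ingredients have the following sources.  The double count is
Berlekamp's \cite{B68}, and the greedy choice is Gilbert's \cite{G52}.
Spencer \cite{S92} corrects imbalances with elements having exactly
$k$ lies, and \cite{EPY05} spends the first $k$ rounds producing such
elements.  Asking for binary digits and then packing Hamming balls is
the two-batch method of Cicalese, Mundici and Vaccaro \cite{CMV02} and
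of Dumitriu and Spencer \cite{DS05}.  Ellis and Nyman \cite{EN09}
carried that method over to the pathological game by completing a
packing to a covering with single points.  They treat general
channels, and reach the sphere bound up to a factor $1+o(1)$.  Closest
to our construction is the work of Vorobyev, Lebedev, Lebedev and
Deppe \cite{VLLD23} on the original game with one lie.  They obtain an
optimal strategy by placing one extra question in front of a two-batch
strategy, and giving the unused response strings to the elements
contradicted by the first answer.  What we add is the observation
that, for every $k$ and in both games, $k$ opening questions create a
reserve large enough to absorb the whole error of a crude two-batch
packing.

Section \ref{sec:batch} fixes notation and states the theorem.
Section \ref{sec:weight} contains the double count and the greedy
packing, and Section \ref{sec:asymptotic} contains Paul's strategy and
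the proof of the theorem.  In Section \ref{sec:original} we read off
the corresponding result for the original game.

\section{The batch game format\label{sec:batch}}

Write 1 for ``Yes'' and 0 for ``No,'' so that Carole's answers to $j$
questions form a {\em response string} in the hypercube
$Q_j:=\{0,1\}^j$.  A Hamming ball of radius $i$ in $Q_j$ has
$\binom{j}{\leq i}:=\sum_{s=0}^{i}\binom{j}{s}$ points; this sum is 0
when $i<0$.  Throughout, $k$ is fixed and
$$ V \ := \ \binom{q}{\leq k}. $$

A {\em batch} is a block of consecutive questions which Paul chooses
before hearing the answer to any of them.  He specifies a batch of $j$
questions by giving each element a {\em word} in $Q_j$, the $s$th
question being the set of elements whose word has $s$th digit 1.  The
number of lies an element receives during the batch is then the
Hamming distance from its word to the response string.  Thus an
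element entering the batch with $i\leq k$ lies survives it iff the
response string is in the ball of radius $k-i$ about its word.
Elements with more than $k$ lies may be given arbitrary words.

Let $F^*_k(q)$ be the least $n$ for which Paul can win the
pathological game, and $F_k(q)$ the greatest $n$ for which he can win
the original game.  The first theorem below is implicit in \cite{S92},
and the second is the main result of \cite{EPY05}.

\begin{thm}[Spencer]\label{thm:spencer}
Given $k\geq 0$, there are constants $q_k$ and $C_k$ such that
$2^q/V-C_k\leq F_k(q)\leq 2^q/V$ whenever $q\geq q_k$.
\end{thm}

\begin{thm}[Ellis, Ponomarenko, Yan]\label{thm:main}
Given $k\geq 0$, there are constants $q^*_k$ and $C^*_k$ such that
whenever $q\geq q^*_k$,
$$ \frac{2^q}{\binom{q}{\leq k}} \ \leq \ F^*_k(q) \ \leq \
   \frac{2^q}{\binom{q}{\leq k}}+C^*_k. $$
\end{thm}

We prove Theorem \ref{thm:main} with $C^*_k=2^k$.  Theorem
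\ref{thm:spencer} is not used; it will come out of the same
construction, with $C_k=2^k$.

\section{Weights and greedy packings\label{sec:weight}}

The {\em state vector} of a set of elements is
$\vec{x}=(x_0,\ldots,x_k)$, where $x_i$ of the elements have exactly
$i$ lies.  Its Berlekamp weight with $j$ rounds remaining is
$$ wt_j(\vec{x}) \ := \ \sum_{i=0}^k x_i\binom{j}{\leq k-i}. $$
Sorting the subsets of $[q]$ of size at most $k$ by how many elements
they have in $[t]$ gives, for $0\leq t\leq q$,
\begin{equation}\label{eqn:vandermonde}
\sum_{i=0}^k\binom{t}{i}\binom{q-t}{\leq k-i} \ = \ V.
\end{equation}

\begin{lem}[Sphere bound]\label{lem:count}
Fix a strategy for Paul in the last $j$ rounds, and a set of elements
with state vector $\vec{x}$ at the start of those rounds.  There are
exactly $wt_j(\vec{x})$ pairs $(e,w)$ such that $e$ is in the set and
survives the response string $w\in Q_j$.  In particular,
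$F_k(q)\leq 2^q/V\leq F^*_k(q)$.
\end{lem}
\begin{proof}
In every round, exactly one of the two answers gives $e$ a lie.  So
the response strings correspond bijectively to the subsets of $[j]$,
by recording the rounds in which $e$ receives a lie.  If $e$ starts
with $i$ lies, it therefore survives exactly $\binom{j}{\leq k-i}$
strings.  Now sum over $e$.  For the whole game there are $nV$ pairs,
and a winning strategy has at least one pair (pathological game) or at
most one pair (original game) for each of the $2^q$ strings.
\end{proof}

\begin{lem}[Greedy packing]\label{lem:greedy}
Let $\vec{x}$ be a state vector such that
$$ (x_0+\cdots+x_{k-1})\binom{r}{\leq 2k} \ \leq \ 2^r
   \qquad\mbox{and}\qquad wt_r(\vec{x}) \ \leq \ 2^r. $$
Then $Q_r$ contains a family of pairwise disjoint Hamming balls with
$x_i$ members of radius $k-i$ for each $0\leq i\leq k$.
\end{lem}
\begin{proof}
Choose centers for the balls of positive radius one at a time, each at
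distance more than $2k$ from those already chosen.  An earlier center
rules out $\binom{r}{\leq 2k}$ points, so by the first inequality a
choice is always available.  These balls are disjoint.  By the second
inequality they miss at least $x_k$ points, which supply the balls of
radius 0.
\end{proof}

\section{Asymptotics of the $k$-lie game\label{sec:asymptotic}}

Paul's last batch will have $r$ questions, where $r$ is the least
integer with $2^r\geq 2V^2$.  Put $t:=q-r$.  Since $V\leq(q+1)^k$, we
have $r=O(\log q)$.  Hence there is a constant $q^*_k$ such that for
all $q\geq q^*_k$,
\begin{equation}\label{eqn:large}
t \ \geq \ k \qquad\mbox{and}\qquad
\binom{q}{\leq k-1}\binom{r}{\leq 2k} \ \leq \ V-1.
\end{equation}
Indeed, for $k\geq 1$ the product is $O(q^{k-1}\log^{2k}q)$ while $V$
has order $q^k$, and for $k=0$ both sides of the second inequality
vanish.

\begin{thm}\label{thm:strategy}
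Let $q\geq q^*_k$, and let $n=2^km$ for an integer $m$ with
$1\leq m\leq\lceil 2^{q-k}/V\rceil$.  Using three batches, Paul can
win the pathological game if $nV\geq 2^q$, and the original game if
$nV\leq 2^q$.
\end{thm}
\begin{proof}
There are three stages.  Paul first creates a reserve of $m$ elements.
He then plans the rest of the game so that no two of the other
elements can survive together.  Finally, he assigns the reserve to the
response strings that none of those elements survive.

{\em Label} each element of $[n]$ by its $t$ lowest binary digits,
least significant first.  Each string in $Q_k$ begins the labels of
exactly $m$ elements, and each label is carried by at most
$M:=\lceil n/2^t\rceil$ elements.  From $n<2^q/V+2^k$ and $t\geq k$ we
get $M<2^r/V+2$, and so by the choice of $r$,
\begin{equation}\label{eqn:room}
M(V-1) \ \leq \ 2^r-\frac{2^r}{V}+2V \ \leq \ 2^r.
\end{equation}

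{\em Stage 1 (the reserve).}  In the first batch, the word of each
element is the first $k$ digits of its label.  Let $u\in Q_k$ be
Carole's response.  Exactly $m\binom{k}{i}$ elements now have $i$
lies.  The $m$ elements with $k$ lies, whose labels begin with the
complement of $u$, form the {\em reserve}.  Call the other elements
{\em active}.  By (\ref{eqn:vandermonde}) with $k$ in place of $t$,
the weight of the active elements is
\begin{equation}\label{eqn:active}
\sum_{i=0}^{k-1}m\binom{k}{i}\binom{q-k}{\leq k-i} \ = \ m(V-1).
\end{equation}

{\em Stage 2 (the packing).}  Before asking anything more, Paul fixes
the following plan for the active elements.  In the second batch,
their words are the remaining $t-k$ digits of their labels.  Consider
any possible string $v\in Q_t$ of answers to the first two batches,
necessarily beginning with $u$, and let $\vec{x}$ be the resulting
state vector of the active elements.  An active element has $i$ lies
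iff its label is at distance $i$ from $v$.  Hence
$$ x_i \ \leq \ M\binom{t}{i}\quad(0\leq i<k)
   \qquad\mbox{and}\qquad
   x_k \ \leq \ M\left(\binom{t}{k}-1\right), $$
where the $-1$ appears because no active element carries the label
obtained by complementing the first $k$ digits of $v$.  Using
(\ref{eqn:vandermonde}) for the first line below and (\ref{eqn:large})
for the second, we find
\begin{align*}
wt_r(\vec{x}) & \ \leq \ M(V-1),\\
(x_0+\cdots+x_{k-1})\binom{r}{\leq 2k} & \ \leq \
   M\binom{q}{\leq k-1}\binom{r}{\leq 2k} \ \leq \ M(V-1).
\end{align*}
By (\ref{eqn:room}), Lemma \ref{lem:greedy} applies.  It gives the
surviving active elements pairwise disjoint balls in $Q_r$, an element
with $i$ lies receiving a ball of radius $k-i$.  If $v$ occurs, Paul
uses the centers of these balls as their words in the third batch.
Under this plan, at most one active element survives the game,
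whatever Carole answers.

{\em Stage 3 (the holes).}  Call $w\in Q_{q-k}$ a {\em hole} if, under
the plan, no active element survives when Carole's last $q-k$ answers
are $w$.  Every other $w$ has exactly one active survivor.  So by
Lemma \ref{lem:count} and (\ref{eqn:active}), the number of holes is
$$ h \ = \ 2^{q-k}-m(V-1) \ = \ m-\frac{nV-2^q}{2^k}. $$
The holes depend only on $u$ and the plan, so Paul knows them before
the second batch.  He pairs $\min\{h,m\}$ reserve elements with
distinct holes.  An element paired with $w$ is given the word $w$ for
the last $q-k$ rounds, divided between the second and third batches.
Since it already has $k$ lies, it survives iff Carole's answers in
those rounds are exactly $w$.  Unpaired reserve elements get arbitrary
words.  None of this affects the active elements.

If $nV\geq 2^q$, then $h\leq m$.  Every hole is paired, so every
response string leaves a survivor.  If $nV\leq 2^q$, then $h\geq m$.
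Every reserve element survives only at its own hole, so no response
string leaves two survivors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is in Lemma \ref{lem:count}.  For the upper bound,
apply Theorem \ref{thm:strategy} with $m=\lceil 2^{q-k}/V\rceil$.
Then $nV\geq 2^q$, and therefore
$$ F^*_k(q) \ \leq \ 2^k\left\lceil\frac{2^{q-k}}{V}\right\rceil
   \ < \ \frac{2^q}{V}+2^k. \qedhere $$
\end{proof}

We remark on why no rounding error survives.  Apart from the choice of
$m$, the only rounding is that of $n/2^t$ up to $M$, which overstates
the weight before the last batch by less than $V$.  Withholding the
reserve frees about $2^r/V$ points of $Q_r$, and a last batch of
logarithmic length makes this the larger quantity.  The packing of
Stage 2 may leave different numbers of holes after different strings
$v$.  This does no harm, because the reserve is placed after all the
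holes are known, and only their total number matters.

\section{Coverings, packings and the original game\label{sec:original}}

The sets of response strings survived by the individual elements cover
$Q_q$ when Paul wins the pathological game, and are pairwise disjoint
when he wins the original game.  Theorem \ref{thm:strategy} shows that
for multiples of $2^k$, volume is the only obstruction in either case.

\begin{cor}\label{cor:exact}
Let $q\geq q^*_k$, and let $n$ be a positive multiple of $2^k$.  Paul
can win the pathological game iff $nV\geq 2^q$, and the original game
iff $nV\leq 2^q$.
\end{cor}
\begin{proof}
Necessity is Lemma \ref{lem:count}.  Sufficiency is Theorem
\ref{thm:strategy}, where in the pathological game Paul disregards all
but $2^k\lceil 2^{q-k}/V\rceil$ of the elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spencer}]
The upper bound is in Lemma \ref{lem:count}.  For $q\geq q^*_k$ we
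have $2^{q-k}\geq 2^r\geq V$, so $n=2^k\lfloor 2^{q-k}/V\rfloor$ is
positive.  Corollary \ref{cor:exact} gives $F_k(q)\geq n>2^q/V-2^k$.
\end{proof}

For $k=1$ and $k=2$, Corollary \ref{cor:exact} agrees with the exact
solutions of the pathological game in the arXiv version of
\cite{EPY05}.  Those solutions also handle the other residues of $n$
modulo $2^k$, as well as small $q$, which we have not considered here.

\end{document}
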